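\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\pa}{\partial}

\title{Normal forms of tangent surfaces\\ to curves in spaces with affine connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The {\it tangent surface} of a space curve is the surface swept out by its tangent lines. For a generic curve in Euclidean $3$-space it has a cuspidal edge along the curve, interrupted by folded umbrellas at the points of zero torsion (Cleave \cite{Cleave}). More degenerate curves were studied by Mond \cite{Mond} and Shcherbak \cite{Shcherbak}, and curves in projective spaces of any dimension by Ishikawa \cite{I12}.

Ishikawa and Yamashita \cite{IY} (published in two parts as \cite{IY1}\cite{IY2}) replaced the lines by the geodesics of an arbitrary affine connection $\nabla$ on a manifold $M$. The purpose of this paper is to give a short direct proof of their three main theorems.

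Let $I$ be an open interval. A curve $\gamma : I \to M$ is {\it directed} if it comes with a lift $\widetilde\gamma : I \to PTM$ to the projective tangent bundle such that $\gamma'(t) \in \widetilde\gamma(t)$ for all $t$. A {\it frame} is a vector field $u$ along $\gamma$ which spans $\widetilde\gamma$; thus $\gamma' = cu$ for a function $c$. The {\it $\nabla$-tangent surface} is the map
$$
f(t,s) = \exp_{\gamma(t)}(s\,u(t)),
$$
defined near $I \times \{0\}$. A change of frame only rescales $s$ by a function of $t$. We write $\nabla$ also for covariant differentiation along $\gamma$, and put $\nabla\gamma = \gamma'$, $\nabla^{k+1}\gamma = \nabla(\nabla^k\gamma)$. A curve is directed near $t_0$ in exactly one way if $\gamma'(t_0) \neq 0$, with $u = \gamma'$, or if $\gamma'(t_0) = 0 \neq \nabla^2\gamma(t_0)$, with $u = \gamma'/(2(t-t_0))$.

\begin{Th}[Genericity 1, \cite{IY}]\label{gen1}
Let $\nabla$ be an affine connection on $M$, $m = \dim M \geq 3$. For all $\gamma$ in an open dense subset of $C^\infty(I,M)$, each singular point of $f$ near $I \times \{0\}$ is a cuspidal edge or, if $m = 3$, a folded umbrella.
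\end{Th}

\begin{Th}[Genericity 2, \cite{IY}]\label{gen2}
Let $\nabla$ be an affine connection on $M$, $m = \dim M \geq 3$. For all $\widetilde\gamma$ in an open dense subset of the space of directed curves, each singular point of $f$ near $I \times \{0\}$ is a cuspidal edge, a folded umbrella or a swallowtail if $m = 3$, and a cuspidal edge or an open swallowtail if $m \geq 4$.
\end{Th}

Both spaces carry the Whitney $C^\infty$ topology, the second as a subspace of $C^\infty(I,PTM)$.

\begin{Th}[Characterization, \cite{IY}]\label{char}
Let $\nabla$ be torsion free, $m = \dim M$, $\gamma : I \to M$ a curve, $t_0 \in I$, and $v_k = \nabla^k\gamma(t_0)$. The germ of $f$ at $(t_0,0)$ is diffeomorphic to

{\rm (1)} the cuspidal edge, if $m \geq 3$ and $v_1, v_2, v_3$ are linearly independent;

{\rm (2)} the folded umbrella, if $m = 3$, $v_1, v_2, v_3$ are dependent and $v_1, v_2, v_4$ are independent;

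{\rm (3)} the swallowtail, if $m = 3$, $v_1 = 0$ and $v_2, v_3, v_4$ are independent;

{\rm (4)} the open swallowtail, if $m \geq 4$, $v_1 = 0$ and $v_2, v_3, v_4, v_5$ are independent.
\end{Th}

Two map-germs are {\it diffeomorphic} if they agree after changes of coordinates in the source and the target. As in \cite{IY}, the four singularities are by definition the germs at the origin of the flat tangent surfaces $\gamma(t) + s\,u(t)$ of the following curves:
$$
\begin{array}{lll}
\mbox{(embedded) cuspidal edge:} & \gamma = (t, t^2, t^3, 0, \dots, 0), & u = \gamma', \\
\mbox{folded umbrella:} & \gamma = (t, t^2, t^4), & u = \gamma', \\
\mbox{swallowtail:} & \gamma = (t^2, t^3, t^4), & u = \gamma'/(2t), \\
\mbox{open swallowtail:} & \gamma = (t^2, t^3, t^4, t^5, 0, \dots, 0), & u = \gamma'/(2t).
\end{array}
$$
Each of these curves satisfies the corresponding hypothesis of Theorem \ref{char}. It is therefore enough to show that, in each case and for each $m$, all the germs in question are diffeomorphic to one and the same germ.

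\medskip

The proofs in \cite{IY}\cite{IY1}\cite{IY2} show that $f$ is a frontal and compute a characteristic vector field from the Christoffel symbols. They then appeal to Whitney's theorem on folds and cusps, to the recognition criteria of \cite{KRSUY}\cite{FSUY}, and to the theory of versal openings \cite{I12} (see also \cite{I18}). We use none of these. From singularity theory we take only the Malgrange preparation theorem, Whitney's lemma on even functions, and the theorems of Sard and Thom, all of which are in the textbook \cite{GG}.

The tools we use have well-known origins. The coordinates in \S\ref{conn} are Fermi's, and the development of curves in \S\ref{generic} is Cartan's (see \cite{Eisenhart}\cite{KN}). The splitting into even and odd parts in \S\ref{edge} is the usual treatment of maps with a fold; compare \cite{Mond}\cite{FSUY}, and \cite{Fukui} for expansions along a cuspidal edge. In the flat case, tangent surfaces are described by multiple roots of the generating family of osculating hyperplanes \cite{Shcherbak}\cite{I93}\cite{I12}, and generating families also underlie the criteria of \cite{KRSUY}. The description of open swallowtails by polynomials with a multiple root, and their stabilization as the degree grows, are due to Arnol'd and Givental' \cite{Arnold}\cite{Givental}. Our main observation is that osculating hyperplanes can be used for the {\it slices} of the surface instead of the original curve. Then the rulings need not be straight, and one application of the preparation theorem gives the swallowtail and the open swallowtail in all dimensions.

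In \S\ref{conn} we compare $f$ with a flat tangent surface. In \S\ref{edge} and \S\ref{swallow} we derive the normal forms, and in \S\ref{proofchar} we deduce Theorem \ref{char}. Theorems \ref{gen1} and \ref{gen2} are proved together in \S\ref{generic}.

Manifolds and maps are $C^\infty$ throughout. Recall that a smooth function which is $O(s^k)$, locally uniformly in the other variables, is a smooth multiple of $s^k$.

\section{Affine connection and Fermi coordinates}\label{conn}

In this section $\nabla$ is torsion free and $t_0 = 0$. In local coordinates, let $\Gamma_x$ be the bilinear map given by the Christoffel symbols $\Gamma^k_{ij}$ at $x$. For a vector field $V$ along $\gamma$, and for the tangent surface $f$, we have
\begin{equation}\label{basic}
\nabla V = V' + \Gamma_\gamma(\gamma', V), \qquad
f_{ss} = -\Gamma_f(f_s,f_s), \quad f(t,0) = \gamma(t), \quad f_s(t,0) = u(t).
\end{equation}
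In particular $f_t = cf_s$ along $s = 0$, so $f$ is singular there.

\begin{Lem}[Fermi]\label{fermi}
If $\gamma'(0) \neq 0$, there are coordinates around $\gamma(0)$ in which $\Gamma_{\gamma(t)} = 0$ for all small $t$.
\end{Lem}

\begin{proof}
Start with coordinates in which $\gamma(t) = (t,0,\dots,0)$. For a parallel covector field $\theta = \sum \theta_k(t)\,dx_k$ along $\gamma$, set
$$
h = \int_0^{x_1}\theta_1(t)\,dt + \sum_{i>1}\theta_i(x_1)\,x_i
+ \frac12\sum_{i,j>1}\sum_k \theta_k(x_1)\,\Gamma^k_{ij}(\gamma(x_1))\,x_ix_j .
$$
Then $dh = \theta$ along $\gamma$. The symmetric tensor $\nabla dh = (\pa_i\pa_jh - \sum_k\Gamma^k_{ij}\pa_kh)$ vanishes along $\gamma$: for $i = 1$ because $\theta$ is parallel, and for $i,j > 1$ by the choice of the last term. The functions $h_1,\dots,h_m$ obtained from a parallel coframe are coordinates, and the Christoffel symbols in these coordinates are the components of $-\nabla dh_k$.
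\end{proof}

\begin{Lem}\label{flat}
{\rm (1)} If $\gamma'(0) \neq 0$ and $u = \gamma'$, there are coordinates centred at $\gamma(0)$ in which
$$
\nabla^k\gamma = \gamma^{(k)} \quad (k \geq 1), \qquad f(t,s) = \gamma(t) + s\gamma'(t) + O(s^4).
$$

{\rm (2)} If $\gamma'(0) = 0$, there are coordinates centred at $\gamma(0)$ in which
$$
\nabla^k\gamma(0) = \gamma^{(k)}(0) \quad (k \leq 5), \qquad f(t,s) = \gamma(t) + su(t) + O(s^2t^2 + |s|^3).
$$
\end{Lem}

\begin{proof}
(1) Use the coordinates of Lemma \ref{fermi}. By (\ref{basic}), $\nabla V = V'$. Since $f(t,s) = \gamma(t+s) + O(s^2)$ and $\Gamma$ vanishes on $\gamma$, we have $\Gamma_f = O(s^2)$. Hence $f_{ss} = O(s^2)$, and we integrate twice.

(2) Lemma \ref{fermi}, applied to any immersed arc through $\gamma(0)$, gives coordinates with $\Gamma_x = O(|x|)$. Since $f = O(t^2 + |s|)$, we get $f_{ss} = O(t^2 + |s|)$, and again we integrate twice. Moreover $\Gamma_\gamma = O(t^2)$ and $\gamma' = O(t)$, so $\nabla^2\gamma = \gamma'' + O(t^4)$ and $\nabla V = V' + O(t^3)$ for every $V$. By induction $\nabla^k\gamma = \gamma^{(k)} + O(t^{6-k})$ for $2 \leq k \leq 5$.
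\end{proof}

\section{Cuspidal edge and folded umbrella}\label{edge}

Whitney's lemma on even functions (\cite{Whitney}, \cite[Ch.~IV]{GG}) says that every smooth germ $Z(x,w)$ at the origin can be written as $B(x,w^2) + wA(x,w^2)$ with $A$ and $B$ smooth.

\begin{Prop}\label{fold}
Let $\gamma : (\R,0) \to (\R^m,0)$, $m \geq 3$, and let $f(t,s) = \gamma(t) + s\gamma'(t) + O(s^4)$.

{\rm (1)} If $\gamma', \gamma'', \gamma'''$ are independent at $0$, then $f$ is diffeomorphic to $(x, w^2, w^3, 0, \dots, 0)$.

{\rm (2)} If $m = 3$ and, at $0$, $\gamma', \gamma'', \gamma'''$ are dependent while $\gamma', \gamma'', \gamma^{(4)}$ are independent, then $f$ is diffeomorphic to $(x, w^2, xw^3)$.
\end{Prop}

\begin{proof}
Complete $\gamma'(0), \gamma''(0)$ to a basis by constant vectors $e_3, \dots, e_m$, and define $\psi = (\psi_3, \dots, \psi_m)$ by
\begin{equation}\label{psi}
\gamma''' = \alpha\gamma' + \beta\gamma'' + \sum_i \psi_ie_i .
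\end{equation}
Put $r = t+s$. Taylor's formula at $r$ gives
$$
f = \gamma(r) - \tfrac12s^2\gamma''(r) + \tfrac13s^3\gamma'''(r) + O(s^4).
$$
So in the target coordinates $(x,y,z)$ defined by the parametrization $\gamma(x) - \frac12y\gamma''(x) + \sum z_ie_i$, we have
$$
f = \left(r + O(s^3),\ \ s^2 + O(s^3),\ \ \tfrac13s^3\psi(r) + O(s^4)\right).
$$
As source coordinates take the first component $x$ and the smooth square root $w = s + O(s^2)$ of the second. Then $f = (x, w^2, w^3Z(x,w))$ with $Z(x,0) = \frac13\psi(x)$. Write $Z = B(x,w^2) + wA(x,w^2)$ and replace $z$ by $z - y^2A(x,y)$. We obtain
$$
f = \left(x,\ w^2,\ w^3B(x,w^2)\right), \qquad B(x,0) = \tfrac13\psi(x).
$$

In case (1), $B(0,0) \neq 0$. Choose a smooth invertible matrix $C(x,y)$ with first column $B(x,y)$, and replace $z$ by $C(x,y)^{-1}z$.

In case (2), $\psi(0) = 0$, and the derivative of (\ref{psi}) gives $\gamma^{(4)}(0) \equiv \psi'(0)e_3$ modulo $\gamma'(0), \gamma''(0)$. Hence $B(0,0) = 0 \neq B_x(0,0)$. Replace $x$ by $B(x,w^2)$ in the source and by $B(x,y)$ in the target.
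\end{proof}

\section{Swallowtail and open swallowtail}\label{swallow}

The {\it order} of a function of $t$ means its exact order of vanishing at $0$. The Malgrange preparation theorem \cite[Ch.~IV]{GG} says that, if $G(t,X)$ is a smooth germ at the origin and $G(t,0)$ has order $k$, then
$$
G = U(t,X)\Big(t^k + \sum_{i<k}b_i(X)t^i\Big)
$$
with $U$ and $b_i$ smooth, $U(0,0) \neq 0$ and $b_i(0) = 0$.

For $n \geq 2$ and $a = (a_0, \dots, a_n)$, put $P(\tau,a) = \tau^{n+2} + a_n\tau^n + \dots + a_1\tau + a_0$ and
$$
\Sigma_n = \{(\tau,a) \mid \tau \mbox{ is a root of } P(\cdot,a) \mbox{ of multiplicity} \geq n\}.
$$
This is a smooth surface with coordinates $\tau, a_n$. Let $\pi_n : (\Sigma_n,0) \to (\R^{n+1},0)$ be the projection $(\tau,a) \mapsto a$.

\begin{Prop}\label{cusp}
Let $f : (\R^2,0) \to (\R\times\R^n,0)$, $n \geq 2$, have the form $f(x,t) = (x,Y(x,t))$. Suppose that

{\rm (a)} $\pa Y/\pa t$ vanishes along a curve $x = \xi(t)$, where $\xi$ has order $2$;

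{\rm (b)} $Y_i(0,t)$ has order $i+2$ for $1 \leq i \leq \min(n,3)$.

\noindent Then $f$ is diffeomorphic to $\pi_n$.
\end{Prop}

\begin{proof}
Primes and superscripts denote derivatives in $t$, and $X = (x,y)$ denotes a point of the target.

First we arrange that (b) holds for all $i \leq n$. By (a),
$$
Y' = (x - \xi(t))\,W(x,t)
$$
with $W$ smooth, so $Y(0,t) = O(t^3)$. Every integer $\geq 3$ is a sum of $3$'s, $4$'s and $5$'s. Hence, for each $i$ with $4 \leq i \leq n$, there is a polynomial $q_i$ such that $Y_i + q_i(Y_1,Y_2,Y_3)$ has order $i+2$ on $x = 0$. Replace $y_i$ by $y_i + q_i(y_1,y_2,y_3)$. This preserves (a), and we keep the notation $Y$, $W$.

Now $W_i(0,t)$ has order $i-1$ for all $i$, so $W, W', \dots, W^{(n-1)}$ form a basis of $\R^n$ near the origin. Let $\nu(x,t)$ be the last covector of the dual basis. Differentiating its defining relations repeatedly, we get
$$
\nu^{(i)}\cdot W^{(j)} = 0 \quad (i+j < n-1), \qquad \nu^{(i)}\cdot W^{(j)} = (-1)^i \quad (i+j = n-1).
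$$
In particular $\nu, \nu', \dots, \nu^{(n-1)}$ are independent. Set
$$
G(t,X) = \nu(x,t)\cdot(y - Y(x,t)),
$$
the equation of the osculating hyperplane of the slice $t \mapsto Y(x,t)$. The relations with $j = 0$ give
\begin{equation}\label{G}
G^{(i)} = \nu^{(i)}\cdot(y-Y) \quad (i < n), \qquad
G^{(n)} = \nu^{(n)}\cdot(y-Y) + (-1)^n(x - \xi(t)).
\end{equation}
Three facts can be read off from (\ref{G}).
\begin{itemize}
\item[(i)] $t$ is a zero of $G(\cdot,X)$ of multiplicity $\geq n$ if and only if $y = Y(x,t)$.
\item[(ii)] $G(t,0)$ has order $n+2$, because $G^{(n)}(t,0) = \pm\xi(t) + O(t^3)$ and the lower derivatives vanish at $t = 0$.
\item[(iii)] The map $X \mapsto (G, G', \dots, G^{(n)})(0,X)$ has invertible differential at $0$, as one sees in the coordinates $x$, $y - Y(x,0)$.
\end{itemize}
By (ii), the preparation theorem and the shift $\tau = t + b_{n+1}(X)/(n+2)$, we can write
$$
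G(t,X) = U(t,X)\,P(\tau,a(X)), \qquad U(0,0) \neq 0, \quad a(0) = 0.
$$
The derivative of this identity at $X = 0$ in a direction $V \in \R^{n+1}$ is
$$
\pa_VG(t,0) = U(t,0)\sum_{i=0}^n da_i(V)\,t^i + O(t^{n+1}).
$$
So $da(V) = 0$ implies $V = 0$, by (iii). Thus $X \mapsto a(X)$ is a local diffeomorphism, and it is covered by the local diffeomorphism $(t,X) \mapsto (\tau,a(X))$. By (i), the latter maps the embedded surface $\{(t,f(x,t))\}$ onto $\Sigma_n$. The projection of this surface to the $X$-space is $f$, so $f$ is diffeomorphic to $\pi_n$.
\end{proof}

\section{Proof of the characterization theorem}\label{proofchar}

\begin{proof}[Proof of Theorem \ref{char}]
Let $t_0 = 0$. Assertions (1) and (2) follow from Lemma \ref{flat}\,(1) and Proposition \ref{fold}, applied both to $f$ and to the model germ.

For (3) and (4), put $d = \min(m,4)$ and $u = \gamma'/(2t)$. After a linear change of the coordinates of Lemma \ref{flat}\,(2), we have
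$$
\gamma_i = t^{i+1} + O(t^{d+2}), \qquad u_i = \tfrac{i+1}{2}\,t^{i-1} + O(t^d) \qquad (1 \leq i \leq d).
$$
The first component of $f$ satisfies $df_1 = ds$ at the origin. So $x = f_1$ and $t$ are source coordinates, in which $f = (x,Y(x,t))$ with $Y_i = f_{i+1}$. Condition (a) of Proposition \ref{cusp} holds with $\xi = \gamma_1$, because $f$ is singular along $s = 0$.

On the curve $x = 0$ we have $s = O(t^2)$, so $f = \gamma + su + O(t^6)$ by Lemma \ref{flat}\,(2). The first component gives $s = -t^2 + O(t^{d+2})$, and then
$$
f_i = \tfrac{1-i}{2}\,t^{i+1} + O(t^{d+2}) \qquad (2 \leq i \leq d).
$$
This is condition (b). Hence $f$ is diffeomorphic to $\pi_{m-1}$, and so is the model germ.
\end{proof}

\section{Proof of the genericity theorems}\label{generic}

A curve has {\it $\nabla$-type} $(k_1, \dots, k_m)$ at a point if $k_i$ is the least $k$ for which $\nabla\gamma, \dots, \nabla^k\gamma$ span an $i$-dimensional space there. We prove genericity in the precise form given in \cite{IY}.

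\begin{Prop}\label{types}
Let $\nabla$ be any affine connection on $M$, $m \geq 3$. The curves in an open dense subset of $C^\infty(I,M)$ have only the $\nabla$-types $(1, \dots, m)$ and $(1, \dots, m-1, m+1)$. Those in an open dense subset of the space of directed curves have only these types and $(2, \dots, m+1)$.
\end{Prop}

We treat the two spaces together, writing $\gamma' = cu$, where $c = 1$ and $u = \gamma'$ in the undirected case. Take a parallel frame $E(t) : \R^m \to T_{\gamma(t)}M$ and write $u = Ev$, so that $\nabla^ku = Ev^{(k)}$. Put
$$
\Delta = \det(v, \dots, v^{(m-2)}, v^{(m-1)}), \qquad \mbox{so that} \qquad \Delta' = \det(v, \dots, v^{(m-2)}, v^{(m)}).
$$
Other choices of $E$ and $u$ multiply $c\Delta$ by a nowhere vanishing function. For $K$ closed in $I$, let ${\mathcal O}_K$ be the set of curves for which {\it all zeros of $c\Delta$ in $K$ are simple}.

The set ${\mathcal O}_K$ is open. Indeed, the condition says that $c\,u\wedge\nabla u\wedge\dots\wedge\nabla^{m-1}u$ and its covariant derivative have no common zero in $K$, that is, that the $(m+1)$-jet of the curve avoids a fixed closed set. (In the directed case take $|u| = 1$ and $c = \langle\gamma',u\rangle$ for an auxiliary Riemannian metric, so that the condition makes sense for all curves in $PTM$.)

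\begin{Lem}\label{perturb}
Let $K$ be a compact interval contained in an open interval $J \subset I$. Every neighbourhood of a curve, or of a directed curve, contains an element of ${\mathcal O}_K$ which agrees with it outside $J$.
\end{Lem}

\begin{proof}
Choose $a, b \in J$ with $K \subset (a,b)$. In the directed case we may assume that $\gamma'(a) \neq 0$ and $\gamma'(b) \neq 0$. For if $\gamma$ is constant on a component of $J \setminus K$, work in a chart and choose a function $\eta \not\equiv 0$, compactly supported in that component, which satisfies the $m$ linear conditions $\int\eta u\,dt = 0$. Then $\gamma + \varepsilon\int^t\eta u$, with the frame $u$, is an arbitrarily small compactly supported directed perturbation which is not constant there.

The equations $\Delta = \Delta' = 0$ mean that either $v, \dots, v^{(m-2)}$ are dependent, or they span a hyperplane containing $v^{(m-1)}$ and $v^{(m)}$. Such jets form a finite union of submanifolds of codimension $\geq 2$ in $J^m(I,\R^m)$. By Thom's transversality theorem \cite[Ch.~II]{GG}, the maps whose jets avoid such a set are dense. So there are $v_j \to v$ in $C^\infty([a,b])$ whose determinants $\Delta_j$ have only simple zeros. In the undirected case put $c_j = 1$. In the directed case put $c_j = c - \varepsilon_j$, where $\varepsilon_j \to 0$ is a regular value of $c$ (Sard's theorem), different from the values of $c$ at the finitely many zeros of $\Delta_j$ in $[a,b]$. Then $c_j\Delta_j$ has only simple zeros in $[a,b]$.

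Now solve the ordinary differential equation
$$
\gamma_j' = c_jE_jv_j, \qquad \nabla E_j = 0, \qquad (\gamma_j,E_j)(a) = (\gamma,E)(a)
$$
on the frame bundle of $M$. For large $j$ the solution exists on $[a,b]$, and it tends to $(\gamma,E)$ in $C^\infty$. The curve $\gamma_j$, with $u_j = E_jv_j$, satisfies the condition defining ${\mathcal O}_K$.

It remains to join $\gamma_j$ to $\gamma$. On short intervals $[a,a+\delta]$ and $[b-\delta,b]$ disjoint from $K$, replace $\gamma_j$, in charts, by $\gamma + \chi\,(\gamma_j - \gamma)$. Here $\chi$ is a fixed function equal to $0$ near $a$ and $b$ and to $1$ near $[a+\delta,b-\delta]$. In the directed case these two arcs are immersed for small $\delta$ and large $j$, so their tangent lines join $\langle u_j\rangle$ smoothly to $\langle u\rangle$. Extend by the given curve outside $[a,b]$. The resulting curves lie in ${\mathcal O}_K$ and converge to the given one in the Whitney topology.
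\end{proof}

\begin{proof}[Proof of Proposition \ref{types}]
We show that the open set ${\mathcal O}_I$ is dense. Let ${\mathcal N}$ be a basic neighbourhood of a given curve, defined by requiring the $r$-jet to lie everywhere in a given open set. Cover $I$ by compact intervals $K_1, K_2, \dots$, contained in a locally finite family of open intervals $J_1, J_2, \dots$. Apply Lemma \ref{perturb} to $K_i \subset J_i$ successively, staying at the $i$-th step in the open set ${\mathcal N}\cap{\mathcal O}_{K_1}\cap\dots\cap{\mathcal O}_{K_{i-1}}$. Near each point the curve changes only finitely often. The limit lies in ${\mathcal N}\cap{\mathcal O}_I$, because all conditions involved are pointwise conditions on jets.

For a curve in ${\mathcal O}_I$, one of the following holds at each point:
$$
c \neq 0,\ \Delta \neq 0; \qquad c \neq 0,\ \Delta = 0,\ \Delta' \neq 0; \qquad c = 0,\ c' \neq 0,\ \Delta \neq 0.
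$$
Apply Leibniz' rule to $\nabla^{k+1}\gamma = E\,(cv)^{(k)}$. The span of $\nabla\gamma, \dots, \nabla^{k+1}\gamma$ is $E\langle v, \dots, v^{(k)}\rangle$ in the first two cases and $E\langle v, \dots, v^{(k-1)}\rangle$ in the third. So the $\nabla$-types are $(1, \dots, m)$, $(1, \dots, m-1, m+1)$ and $(2, \dots, m+1)$ respectively. The third case does not occur when $c = 1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{gen1} and \ref{gen2}]
Symmetrizing the Christoffel symbols does not change the geodesics, so we may assume that $\nabla$ is torsion free. Take a curve in the open dense set of Proposition \ref{types}. If $m = 3$, its possible types $(1,2,3)$, $(1,2,4)$, $(2,3,4)$ fall under (1), (2), (3) of Theorem \ref{char}. If $m \geq 4$, the first two types fall under (1) and the third under (4). This identifies the germ of $f$ at every point $(t_0,0)$.

Finally, each model germ satisfies $f_t\wedge f_s = s\,u'\wedge u$ with $u'\wedge u \neq 0$, so its singular set is a regular curve. The singular set of $f$ near $(t_0,0)$ is therefore a regular curve, and it contains $\{s = 0\}$. Hence $f$ has no other singular points in a neighbourhood of $I \times \{0\}$.
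\end{proof}

\end{document}
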